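\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title{\bf Sharp convergence of the spherical PML method for time-domain electromagnetic scattering problems}
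\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case error of the spherical perfectly matched layer (PML) method for the time-domain Maxwell equations outside a perfectly conducting Lipschitz obstacle. The stretching factor is $\kappa(r)+\sigma(r)/s$, which covers both the real stretching of Wei, Yang and Zhang and the classical absorbing layer. Let $R$ be the inner radius, $L=\int\kappa\,dr$ the stretched outer radius and $\Sigma=\int\sigma\,dr$. The error is measured in the energy norm, for sources that are merely $L^1$ in time and $L^2$ in space. It vanishes precisely up to the time $2(L-R)$. Afterwards it is asymptotically equal, as $\Sigma\to\infty$, to an explicit exponential, which is $\exp(-2\Sigma\sqrt{1-R^2/L^2})$ from the time $2\sqrt{L^2-R^2}$ on. This holds for exponentially long times for every obstacle, and for all time for smooth nontrapping obstacles. Bounds that are uniform in the thickness of the layer are also given. The proof matches Macdonald's product formula, term by term, with a weighted inequality for Legendre series.
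\end{abstract}

\section{Introduction}

This paper is concerned with the scattering of transient electromagnetic waves by a bounded perfect conductor. Our aim is to find how large the error actually is when the exterior domain is truncated by a spherical perfectly matched layer (PML).

The PML method goes back to B\'erenger \cite{Ber}, and curvilinear layers were constructed in, e.g., \cite{CM,Pet}. For time-harmonic problems the exponential convergence of radial layers is well understood; see \cite{CL} for acoustic and \cite{BW,BP} for electromagnetic waves. Recently, Shi and Wu \cite{SW} obtained wavenumber-explicit error bounds for the spherical PML in free space, with an example indicating their optimality, and Oltman, Spence, Wunsch and Zou \cite{OSWZ} proved exponential accuracy at high frequency for nontrapping perfect conductors. The complex stretching in these two works does not depend on the frequency. They do not cover time-domain layers, whose stretching angle tends to zero at high frequency.

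Less is known in the time domain. For acoustic waves, explicit error estimates were derived for planar layers in \cite{DJ} and for waveguides in \cite{BK}, and the convergence of circular and uniaxial layers was proved in \cite{Chen,CW}. Bryan and Vogelius \cite{BV} gave a bound that is uniform in time for a circular layer without obstacle. Their sources have finitely many angular modes, and the constant depends on the number of modes. For the three-dimensional Maxwell equations, Wei, Yang and Zhang \cite[Theorem 5.5]{WYZ} considered a spherical layer of thickness $d$ and strength $\sigma_0$, defined by a real stretching that depends on the final time $T$. They bounded the error in the energy norm by
\begin{equation}\label{old}
C\,T^{9/2}d^2(1+\sigma_0T)^9e^{-\sigma_0d\sqrt{\varepsilon\mu}/2}\|\bm J\|_{H^7(0,T;L^2)},
\end{equation}
where $\bm J$ is the current. The uniaxial analogue is studied in \cite{WYZ2}. We know of no earlier determination of the true size of the error for a curved time-domain layer.

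We consider the stretching factor $\kappa(r)+\sigma(r)/s$, with arbitrary bounded profiles $\kappa\ge1$ and $\sigma\ge0$ in the layer $R<r<\rho$. The layer of \cite{WYZ} has $\sigma=0$, and the classical layer has $\kappa=1$. Normalize the wave speed to one and put $L=\int_0^\rho\kappa\,dr$ and $\Sigma=\int_0^\rho\sigma\,dr$. Let $\cE(T)$ be the largest error on $[0,T]$ caused by a source of unit norm in $L^1(0,T;L^2)$. Our main result, Theorem \ref{main}, shows that $\cE(T)=0$ if and only if $T\le2(L-R)$, and that for larger $T$
\[
\cE(T)=(1+o(1))\exp\Big(-\Sigma\,\frac{L^2-R^2+\ell^2}{L\ell}\Big),\qquad
\ell=\min\Big\{\frac T2,\sqrt{L^2-R^2}\Big\},
\]
as $\Sigma\to\infty$. The formula is uniform for $T\le e^{c\Sigma}$ for every Lipschitz obstacle, and for all $T$ for smooth nontrapping obstacles. Thus the exponent and the constant are both optimal, no derivative of the source is needed, and the layer need not depend on $T$. The theorem also contains bounds that are uniform in $L$. Its case $\Sigma=0$ implies \eqref{old}.

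Macdonald's formula was brought into PML analysis in \cite{CL,Chen}, where it compares an outgoing field on two spheres. That comparison involves a trace on the inner sphere, which is not controlled by the energy. The main new step here is to expand the formula in inverse powers of the frequency. Its coefficients then cancel the constants of a weighted Legendre inequality satisfied by the radiation field of the source.

Section \ref{s2} collects the analytic tools. The scattering problem is described in Section \ref{s3}. Section \ref{s4} introduces the PML problem and gives a formula for its error. The convergence results are proved in Section \ref{s5}, and Section \ref{s6} contains concluding remarks.

\section{The Laplace transform and special functions}\label{s2}

\subsection{The Laplace transform}

Throughout, $s=\g+i\om$ with $\g>0$, and $\check u(s)=\int_0^\infty e^{-st}u(t)\,dt$. For a function $g$ of $s$ with values in a Hilbert space we write
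\[
\|g\|_\g^2=\frac1{2\pi}\int_\R\|g(\g+i\om)\|^2d\om .
\]
Parseval's identity reads $\|\check u\|_\g^2=\int_0^\infty e^{-2\g t}\|u(t)\|^2dt$.

\begin{lemma}\label{inv}
Let $u:[0,\infty)\to\C$ be continuous and exponentially bounded. Suppose that $\check u$ extends to a bounded continuous function on $\Rt s\ge\g$ which is holomorphic in the interior. Then $|u(t)|\le(2\pi)^{-1}e^{\g t}\int_\R|\check u(\g+i\om)|\,d\om$.
\end{lemma}

\begin{proof}
The convolution of $u$ with $\delta^{-2}te^{-t/\delta}$ has the transform $(1+\delta s)^{-2}\check u(s)$. Move its inversion contour to $\Rt s=\g$, take absolute values, and let $\delta\to0$.
\end{proof}

\subsection{Legendre series}

For $0\le p\le n$ put $N_{n,p}=(n+p)!/(n-p)!$. Let $L^2_n(r)$ be the space of all $k\in L^2(-r,r)$ that are orthogonal to the polynomials of degree less than $n$, and let $\hat k(s)=\int_{-r}^re^{st}k(t)\,dt$. The next lemma rests on the dual form of an inequality familiar from the $p$-version of the finite element method (cf.\ \cite[Chapter 3]{Sch}).

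\begin{lemma}\label{leg}
For $k\in L^2_n(r)$ and $0\le p\le n$,
\begin{align}
N_{n,p}|s^{-p}\hat k(s)|^2&\le\|k\|^2\int_{-r}^re^{2\g t}(r^2-t^2)^pdt,\label{leg1}\\
N_{n,p}\|s^{-p}\hat k\|_\g^2&\le\|k\|^2\max_{|t|\le r}e^{2\g t}(r^2-t^2)^p.\label{leg2}
\end{align}
\end{lemma}

\begin{proof}
Let $k_p$ be the $p$-fold primitive of $k$ starting from $-r$. By the moment conditions, $\hat k=(-s)^p\hat k_p$. In view of the Cauchy--Schwarz inequality and Parseval's identity, it suffices to show that
\[
N_{n,p}\int_{-r}^r|k_p|^2(r^2-t^2)^{-p}dt\le\|k\|^2 .
\]
By scaling we may take $r=1$, so that $k=\sum_{l\ge n}a_lP_l$ with the Legendre polynomials $P_l$. The $p$-fold primitive of $P_l$ is $(-1)^pN_{l,p}^{-1}(1-t^2)^pP_l^{(p)}$, and
$\int_{-1}^1(1-t^2)^pP_l^{(p)}P_{l'}^{(p)}dt=N_{l,p}\|P_l\|^2\delta_{ll'}$.
For finite sums the integral in question therefore equals $\sum_l|a_l|^2\|P_l\|^2/N_{l,p}$, and $N_{l,p}\ge N_{n,p}$. Fatou's lemma gives the general case.
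\end{proof}

\subsection{Modified Bessel functions}

Let $n\ge1$, $\nu=\nu_n=\sqrt{n(n+1)}$ and $x=\Rt z>0$. With $\Theta_n(y)=\sum_{p=0}^nN_{n,p}y^p/p!$, the functions
\[
\psi_n(z)=\sqrt{\pi z/2}\,I_{n+1/2}(z),\qquad
\xi_n(z)=\sqrt{2z/\pi}\,K_{n+1/2}(z)=e^{-z}\Theta_n\big(1/(2z)\big)
\]
solve $y''=Vy$, where $V(z)=1+\nu^2/z^2$, and $\xi_n\psi_n'-\xi_n'\psi_n=1$. The function $\psi_n$ is entire of exponential type one and has a zero of order $n+1$ at the origin.

Macdonald's formula \cite[\S13.71]{Wat} states that
\[
K_a(z)K_a(\bar z)=\frac12\int_0^\infty\exp\Big(-\frac t2-\frac{z^2+\bar z^2}{2t}\Big)K_a\Big(\frac{|z|^2}t\Big)\frac{dt}t .
\]
Taking $a=n+1/2$ and $t=2u$, we get
\begin{equation}\label{mac}
|\xi_n(z)|^2=\frac1{\sqrt\pi}\int_0^\infty e^{-u-x^2/u}\,\Theta_n\Big(\frac u{|z|^2}\Big)\frac{du}{u^{1/2}}
=\sum_{p=0}^nc_p(x)\frac{N_{n,p}}{|z|^{2p}} .
\end{equation}
The coefficients $c_p(x)=(\sqrt\pi\,p!)^{-1}\int_0^\infty e^{-u-x^2/u}u^{p-1/2}du$ are positive and independent of $n$, and
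\begin{equation}\label{gen}
W_x(y):=\sum_{p=0}^\infty c_p(x)y^p=\frac{e^{-2x\sqrt{1-y}}}{\sqrt{1-y}},\qquad0\le y<1 .
\end{equation}
Since $\Theta_n$ is increasing on $(0,\infty)$, differentiation of \eqref{mac} in $x$ yields
\begin{equation}\label{flux}
\varphi_n(z):=-\Rt\big(\xi_n'(z)\overline{\xi_n(z)}\big)\ge\frac x{\sqrt\pi}\int_0^\infty e^{-u-x^2/u}\,\Theta_n\Big(\frac u{|z|^2}\Big)\frac{du}{u^{3/2}}>0 .
\end{equation}
On the imaginary axis $\varphi_n=1$, because $\xi_n(z)$ and $\xi_n(-z)$ have Wronskian $2$. For $y(r)=\psi_n(zr)$, integration by parts gives
\[
\psi_n'(z)\overline{\psi_n(z)}=z^{-1}\int_0^1\big(|y'|^2+\nu^2r^{-2}|y|^2\big)dr+z\int_0^1|y|^2dr .
\]
Hence $Y=\psi_n'/\psi_n$ and $Z=-\xi_n'/\xi_n$ are holomorphic maps of the right half-plane into itself. The reflection coefficients of the layer will be
\[
\lambda_n^{\rm TE}=\frac{\xi_n}{2\psi_n},\qquad\lambda_n^{\rm TM}=\frac{\xi_n'}{2\psi_n'} .
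\]

\begin{lemma}\label{ric}
We have $|Z^2-V|\le|Z|/x$. If $x\ge8$, then both coefficients satisfy
\[
|\lambda_n(z)|\le|\xi_n(z)\xi_n'(z)|+Cx^{-1}|\xi_n(z)|^2
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The Schwarz--Pick lemma gives $|Y'|\le|Y|/x$ and $|Z'|\le|Z|/x$, while $Y'=V-Y^2$ and $Z'=Z^2-V$. This proves the first assertion. It also shows that $|Y|$ and $|Z|$ differ from $|V|^{1/2}$ by at most $1/x$. By the Wronskian relation,
\[
\lambda_n^{\rm TE}=\tfrac12\xi_n^2(Z+Y),\qquad\lambda_n^{\rm TM}=-\tfrac12\xi_n^2(Z+Z^2/Y).
\]
It remains to prove that $|Z|^2/|Y|\le|Z|+C/x$.

If $x|V(z)|^{1/2}\ge4$, then $|Y|\ge3/x$ and $|Z|\le|Y|+2/x\le\frac53|Y|$, and the inequality follows. Otherwise let $h>0$ be the smallest number with $(x+h)|V(z+h)|^{1/2}=4$, and put $x_1=x+h$. Then $|Z(z+h)|\le5/x_1$ and $|Y(z+h)|\ge3/x_1$. For $0\le t\le h$ we have $|V(z+t)|\le1/4$, so $3/4\le\nu^2/|z+t|^2\le5/4$. The numerator of
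\[
|V(z+t)|=\frac{|z+t-i\nu|\,|z+t+i\nu|}{|z+t|^2}
\]
increases with $t$, and hence $|V(z+t)|\le\frac53|V(z+h)|\le27/x_1^2$. Since $\Rt Z>0$, the Riccati equation gives $\frac d{dt}|Z(z+t)|\ge-|V(z+t)|$. Thus $|Z(z)|\le32/x_1$. Integration of $|Y'/Y|\le1/(x+t)$ gives $|Y(z)|\ge3x/x_1^2$. Therefore $|Z|^2/|Y|\le342/x$.
\end{proof}

We also need the Liouville--Green approximation \cite[Chapter 6, Theorem 11.1]{Olv}. For fixed $\delta>0$, uniformly in $n$ and in $\Rt z>0$ with $|z|\ge(1+\delta)\nu$,
\begin{equation}\label{LG}
\xi_n(z)=V(z)^{-1/4}e^{-S_\nu(z)}\big(1+O(|z|^{-1})\big),\qquad
S_\nu(z)=z-\int_0^\infty\big(V(z+t)^{1/2}-1\big)dt .
\end{equation}
Indeed, $\Rt V^{1/2}>0$ on the ray $z+[0,\infty)$, and the error-control integral along it is at most $C\int_0^\infty\nu^2|z+t|^{-4}dt\le C/|z|$. Note that $S_{\tau\nu}(\tau z)=\tau S_\nu(z)$ for $\tau>0$.

\section{The scattering problem}\label{s3}

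Let $B_r=\{|x|<r\}$, and let $\Om\subset\R^3$ be a bounded Lipschitz obstacle, possibly empty. Fix $R_1<R$ with $\overline\Om\subset B_{R_1}$ and put $\Om_r=B_r\setminus\overline\Om$. Replacing $t$ by $t/\sqrt{\varepsilon\mu}$ and $(\bm E,\bm H)$ by $(\sqrt\varepsilon\bm E,\sqrt\mu\bm H)$, we may assume that $\varepsilon=\mu=1$. The complex-valued field $U=(\bm E,\bm H)$ solves
\begin{equation}\label{max}
\pa_tU=MU+F,\qquad U(0)=0,\qquad M(\bm E,\bm H)=(\curl\bm H,-\curl\bm E).
\end{equation}
The operator $M$, with domain $H_0(\curl)\times H(\curl)$, is skew-adjoint in $L^2(\R^3\setminus\overline\Om)^6$. The source $F\in L^1(0,T;L^2(\Om_R)^6)$ consists of an electric and a magnetic current; in \cite{WYZ}, $F=(-\bm J,\bm0)$. Unmarked norms and inner products of fields are those of $L^2$. We write $\cR(s)=(s-M)^{-1}$, and $\cR_0(s)$ for the same operator without obstacle. For time-independent $F$,
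\begin{equation}\label{res}
\|\cR(s)\|\le1/\g,\qquad\|\cR F\|_\g^2=\|\cR^*F\|_\g^2=\|F\|^2/(2\g).
\end{equation}

Let $Y_n^m$ be real orthonormal spherical harmonics and, for $n\ge1$, let $\bm U_n^m=\nu^{-1}\nabla_{\mathbb S^2}Y_n^m$ and $\bm V_n^m=\hat x\times\bm U_n^m$. A TE mode consists of the fields
\[
(\bm E,\bm H)=r^{-1}\big(u(r)\bm V_n^m,\;h(r)\bm U_n^m+g(r)Y_n^m\hat x\big).
\]
A TM mode consists of their images under $(\bm E,\bm H)\mapsto(-\bm H,\bm E)$. We label the modes by $j=(n,m,\text{type})$ and identify each isometrically with the triples $(u,h,g)\in L^2(dr)^3$. In every mode
\begin{equation}\label{mode}
M(u,h,g)=(h'-\nu g/r,\;u',\;\nu u/r).
\end{equation}
The modes are mutually orthogonal. Their orthogonal complement consists of the spherically symmetric radial fields, on which $M=0$. The regular solution of $(s-M)\Psi=0$ in the mode $j$ is
\[
\Psi_j(s)=\big(\psi_n(sr),\;\psi_n'(sr),\;\nu\psi_n(sr)/(sr)\big).
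\]
If $F\in L^2(B_R)^6$ has the component $F_j=(F^1,F^2,F^3)$ in this mode, we put
\[
a_j(s;F)=\int_0^R\big(F^1\Psi_j^1-F^2\Psi_j^2-F^3\Psi_j^3\big)dr .
\]
Suppose that $(s-M)(u,h,g)=F_j$ in $B_R$, with $(u,h,g)\in L^2$. By \eqref{mode} the integrand equals $(u\Psi_j^2-h\Psi_j^1)'$. The Wronskian relation then shows that, for some $b\in\C$,
\begin{equation}\label{trace}
(u,h)(R)=a_j(s;F)\,(\xi_n,\xi_n')(sR)+b\,(\psi_n,\psi_n')(sR).
\end{equation}
For $\cR_0(s)F$ we have $b=0$, since this field is square integrable at infinity.

\begin{lemma}\label{rad}
Let $F$ be supported in $\overline B_r$ with $r\le R$. Then $\sqrt2\,a_j(s;F)=\hat k_j(s)$ for some $k_j\in L^2_n(r)$ with $\|k_j\|\le\|F_j\|$. Moreover,
\begin{equation}\label{enflux}
\|\varphi_n(sR)^{1/2}\,\hat k_j\|_\g\le\|F_j\|\qquad\text{for all }\g>0 .
\end{equation}
\end{lemma}

\begin{proof}
For $v=\cR_0(s)F_j$, Green's formula outside $B_R$ gives
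$\varphi_n(sR)|a_j|^2=\g\|v\|^2_{L^2(\R^3\setminus B_R)}$.
By \eqref{res}, the function $\sqrt2\,a_j$ satisfies \eqref{enflux}. Letting $\g\to0$, Fatou's lemma gives $(2\pi)^{-1}\int2|a_j(i\om;F)|^2d\om\le\|F_j\|^2$. Now $a_j$ is entire, of exponential type at most $r$, and vanishes to order at least $n$ at $s=0$. The Paley--Wiener theorem provides $k_j$.
\end{proof}

Our results for unlimited times use the condition
\begin{equation}\label{N}
\sup_{\Rt s>0}\varpi(s)\,\|1_{\Om_R}\cR(s)1_{\Om_R}\|<\infty,\qquad\varpi(s):=\min\{1,|s|\}.
\end{equation}

\begin{lemma}\label{nontrap}
{\rm(a)} Condition \eqref{N} holds if $\Om$ is smooth and its exterior is connected and nontrapping.

{\rm(b)} Under \eqref{N}, $\|\varpi1_{\Om_R}\cR F\|_\g+\|\varpi1_{\Om_R}\cR^*F\|_\g\le C\|F\|$ with $C$ independent of $\g>0$.
\end{lemma}

\begin{proof}
(a) Let $\Delta_H=\curl\curl-\nabla\dive$, with relative boundary conditions for $\bm E$ and absolute ones for $\bm H$. We use two known facts. First, $(s^2+\Delta_H)^{-1}:L^2_{\rm comp}\to H^2_{\rm loc}$ continues meromorphically to $\C$, has no pole at $s=i\om\ne0$, and gives the outgoing solution there (see \cite[Chapter 4]{DZ} and \cite[Appendix A]{OSWZ}). Second, the outgoing Maxwell resolvent, cut off on both sides, is bounded in $L^2$ uniformly for real $|\om|\ge1$ \cite[Corollary 1.2]{OSWZ}.

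Since $\cR(s)=(s+M-s^{-1}\nabla\dive)(s^2+\Delta_H)^{-1}$, the cut-off resolvent is meromorphic. By \eqref{res} its pole at $0$ is at most simple. So $G(s)=s(1+s)^{-1}1_{\Om_R}\cR(s)1_{\Om_R}$ is holomorphic on $\Rt s\ge0$, is bounded on the imaginary axis, and satisfies $\|G(s)\|\le1/\g$. Hence $(1+(s-i\om_0)^2)G(s)$ is bounded, uniformly in $\om_0\in\R$, on the boundary of the rectangle $0\le\g\le1$, $|\om-\om_0|\le1$. The maximum principle, used at $s=\g+i\om_0$, gives \eqref{N}.

(b) We follow Kato \cite{Kato}. Let $s'=\g+i\om'$ and $g\in C_c(\R;L^2(\Om_R)^6)$. The identity $\cR(s')\cR(s)^*=(\cR(s')+\cR(s)^*)/(s'+\bar s)$ gives
\[
\Big\|\int\varpi(s)\cR(s)^*g(\om)\,d\om\Big\|^2
=2\Rt\iint\frac{\big(\varpi(s)\cR(s)^*g(\om),\varpi(s')g(\om')\big)}{2\g+i(\om'-\om)}\,d\om\,d\om' .
\]
Convolution with $(2\g+i\om)^{-1}$ has norm $2\pi$ in $L^2$, so the right side is at most $C\int\|g\|^2d\om$. Duality gives the first bound. The second follows on interchanging $\cR$ and $\cR^*$.
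\end{proof}

\section{The time-domain PML problem}\label{s4}

\subsection{The PML problem and its well-posedness}

Let $\rho>R$, and let $\kappa\ge1$ and $\sigma\ge0$ be bounded measurable functions on $(0,\rho)$ with $\kappa=1$ and $\sigma=0$ on $(0,R)$. Denote their means over $(0,r)$ by $\bar\kappa(r)$ and $\bar\sigma(r)$, and set
\[
\alpha=\kappa+\frac\sigma s,\qquad\beta=\bar\kappa+\frac{\bar\sigma}s,\qquad
L=\int_0^\rho\kappa\,dr,\qquad\Sigma=\int_0^\rho\sigma\,dr .
\]
The stretching $\tilde r=r\beta$ turns $s-M$ into $s\Lambda-M$, where $\Lambda=\diag(\beta^2/\alpha,\alpha,\alpha)$ acts on the spherical components of both fields. This is the matrix $(BA)^{-1}$ of \cite{WYZ}. We have $s\Lambda=s\Lambda_0+\Lambda_1+(s+\sigma/\kappa)^{-1}\Lambda_2$, where
\begin{gather*}
\Lambda_0=\diag\Big(\frac{\bar\kappa^2}\kappa,\kappa,\kappa\Big),\qquad
\Lambda_1=\diag\Big(\frac{\bar\kappa^2}\kappa\Big(\frac{2\bar\sigma}{\bar\kappa}-\frac\sigma\kappa\Big),\sigma,\sigma\Big),\\
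\Lambda_2=\diag\Big(\frac{\bar\kappa^2}\kappa\Big(\frac{\bar\sigma}{\bar\kappa}-\frac\sigma\kappa\Big)^2,0,0\Big).
\end{gather*}
The truncated PML problem for $U^p=(\bm E^p,\bm H^p)$ and an auxiliary field $U^a$ is therefore
\begin{equation}\label{pml}
\begin{cases}
\Lambda_0\pa_tU^p+\Lambda_1U^p+\Lambda_2U^a=MU^p+F&\text{in }\Om_\rho\times(0,T),\\
\pa_tU^a+(\sigma/\kappa)U^a=U^p&\text{in }\Om_\rho\times(0,T),\\
\bm n\times\bm E^p=\bm0&\text{on }\pa\Om_\rho\times(0,T),\\
U^p=U^a=0&\text{at }t=0 .
\end{cases}
\end{equation}
The operator $\Lambda_0^{-1}M$ is skew-adjoint for the inner product $(\Lambda_0\,\cdot,\cdot)$, and all other terms are bounded. So for every $F\in L^1(0,T;L^2(\Om_\rho)^6)$ there is a unique mild solution, and
\begin{equation}\label{wp}
\|U^p(t)\|\le Ce^{Ct}\|F\|_{L^1(0,t;L^2)}
\end{equation}
with $C$ depending on the layer. The quantity to be determined is
\[
\cE(T)=\sup\Big\{\max_{0\le t\le T}\|U^p(t)-U(t)\|_{L^2(\Om_R)^6}:\ \|F\|_{L^1(0,T;L^2(\Om_R)^6)}\le1\Big\},
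\]
where $F$ vanishes outside $\Om_R$.

For $F\in L^2(\Om_R)^6$, let $\cD(t)F$ be the restriction of $U^p(t)-U(t)$ to $\Om_R$ when there is no source and both fields have the initial value $F$. By Duhamel's formula the error is the convolution of $\cD$ with the source. In particular, $\cE(T)\le\sup_{t\le T}\|\cD(t)\|$. For large $\g$ we have $\check\cD(s)F=v^p-\cR(s)F$, where $(s\Lambda-M)v^p=F$ in $\Om_\rho$ with the boundary condition of \eqref{pml}.

\subsection{Representation of the error}

From now on,
\[
w=sL+\Sigma,\qquad X=\Rt w=\g L+\Sigma,
\]
and $\lambda_j$ stands for $\lambda_n^{\rm TE}(w)$ or $\lambda_n^{\rm TM}(w)$, according to the type of $j$. In the layer the equations for one mode are
\[
u'=s\alpha h,\qquad h'-\nu g/r=s\alpha u,\qquad\nu u/r=s\beta^2g/\alpha .
\]
Thus $(u,h)=(y,y')(s\tilde r)$ with $y''=Vy$, and $s\tilde r$ runs from $sR$ to $w$ in the right half-plane. The outer boundary condition is $y(w)=0$ for TE modes and $y'(w)=0$ for TM modes. In both cases
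\begin{equation}\label{layer}
y\ \text{ is a multiple of }\ \xi_n-2\lambda_j\psi_n .
\end{equation}

\begin{lemma}\label{exact}
The operator $\cD(t)$ depends on the layer only through $L$ and $\Sigma$. It vanishes for $t\le2(L-R)$.
\end{lemma}

\begin{proof}
Take two layers with the same $L$ and $\Sigma$. For large real $s$, let $v$ be the difference in $\Om_R$ of the two fields $v^p$. Then $(s-M)v=0$, and the modes of $v$ have the traces $(y_j,y_j')(sR)$ with $y_j$ as in \eqref{layer}. Green's formula gives
\[
s\|v\|^2=\sum_j\Rt(y_j'\bar y_j)(sR)=-\sum_j\int_{sR}^w\big(|y_j'|^2+V|y_j|^2\big)dz\le0 .
\]
So $v=0$, and the first assertion follows from the uniqueness of the Laplace transform.

We may therefore take $\kappa=1$, $\rho=L$, and $\sigma$ supported in $(L-\delta,L)$. Let $t_0=L-\delta-R$. By finite speed of propagation, $U$ vanishes outside $B_{L-\delta}$ for $t\le t_0$, so $U^p=U$ for these times. For all $t$, the difference $U^p-U$ solves the homogeneous Maxwell equations in $\Om_{L-\delta}$. The energy inequality on the shrinking balls $|x|<L-\delta-(t-t_0)$ shows that it vanishes in $\Om_R$ for $t\le2t_0$. Let $\delta\to0$.
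\end{proof}

The obstacle is separated from the layer by a cutoff, as is usual in black-box scattering \cite[Chapter 4]{DZ}. Fix a function $\chi\in C_c^\infty(B_{R_1};[0,1])$ equal to one near $\overline\Om$. The commutator $\cC=M\chi-\chi M$ is multiplication by a bounded matrix supported in $\Om_{R_1}$. Define
\begin{gather*}
\cP=1-\chi-1_{\Om_R}\cR(s)\cC,\qquad\cQ=1-\chi+\cC\cR(s),\qquad\cN=\cC\cP,\\
\cK G=-2\sum_j\lambda_j\,a_j(s;G)\,\Psi_j(s)\quad\text{in }B_R .
\end{gather*}
Note that $\cN=1_{B_{R_1}}\cN1_{B_{R_1}}$.

\begin{lemma}\label{repr}
For large $\g$ we have $\check\cD(s)F=\cP v$, where $v\in L^2(B_R)^6$ satisfies $v=\cK(\cQ F+\cN v)$.
\end{lemma}

\begin{proof}
The field $(1-\chi)v^p$ solves the PML problem without obstacle, with the source $G=(1-\chi)F+\cC v^p$. So $v=(1-\chi)v^p-\cR_0G$ satisfies $(s-M)v=0$ in $B_R$, and its modes are multiples of the $\Psi_j$. By \eqref{trace} and \eqref{layer}, $v=\cK G$.

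The field $v^p-(1-\chi)v$ equals $\cR_0G$ near $|x|=R$. Extended by $\cR_0G$, it lies in the domain of $M$, and $s-M$ maps it to $F-\cC v$. Hence it equals $\cR(F-\cC v)$, which means that $v^p-\cR F=\cP v$ in $\Om_R$. It follows that $G=\cQ F+\cN v$.
\end{proof}

\section{Sharp exponential convergence of the PML method}\label{s5}

Fix $L_0>R$ and assume that $L\ge L_0$. Unless stated otherwise, the constants $C$, $C_1$ and $\Sigma_0$ depend only on $\Om$, $R_1$, $R$ and $L_0$. For $r\le R$ put $f_r(t)=\sqrt{1-(r^2-t^2)/L^2}$ and
\begin{equation}\label{Phi}
\Phi_r(\g)=\min_{t\in\R}\big(Xf_r(t)-\g t\big)=\sqrt{1-r^2/L^2}\,\sqrt{X^2-\g^2L^2}.
\end{equation}
Since $X^2-\g^2L^2=\Sigma^2+2\g L\Sigma$, this function increases with $\g$. We write
\[
q_r=e^{-2\Phi_r(0)}=\exp\big(-2\Sigma\sqrt{1-r^2/L^2}\big).
\]
The operator $\cK$ will be factored through
\[
\cA(s)F=\big((2|\lambda_j|)^{1/2}a_j(s;F)\big)_j\in\ell^2,\qquad
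A(\g):=\sup\{\|\cA F\|_\g:\ \|F\|_{L^2(B_R)^6}\le1\}.
\]
By Lemma \ref{rad}, $\|\cA(s)F\|^2=\sum_j|\lambda_j||\hat k_j(s)|^2$. It is therefore enough to estimate one mode at a time, and we drop the index of $k_j$. We begin with bounds that are uniform in $L$.

\begin{lemma}\label{rough}
Let $\Sigma\ge\Sigma_0$ and $\g>0$. If $F$ is supported in $\overline B_r$ with $r\le R$, then
\[
\|\cA(s)F\|^2\le C\varpi(s)^2e^{-2\Phi_r(\g)}\|F\|^2 .
\]
Moreover, $A(\g)^2\le Ce^{2\g R}q_R$.
\end{lemma}

\begin{proof}
By Lemma \ref{ric} and Cauchy's formula, $|\lambda_j|\le C\int_{|\zeta|=1}|\xi_n(w+\zeta)|^2|d\zeta|$. Fix such a $\zeta$ and put $w'=w+\zeta$, $X'=\Rt w'$ and $L'=L(1-1/X)$. Then $|w'|\ge L'|s|$. For $|t|\le r$ and $y(t)=(r^2-t^2)/L'^2$ we have $\sqrt{1-y(t)}\ge f_r(t)-C/X$, and so $W_{X'}(y(t))\le Ce^{-2Xf_r(t)}$.

Multiply \eqref{mac} by $|\hat k|^2$, apply Lemma \ref{leg} to each term, and sum by \eqref{gen}. This gives
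\begin{align*}
|\xi_n(w')\hat k(s)|^2&\le\|k\|^2\int_{-r}^re^{2\g t}W_{X'}(y(t))\,dt\le Ce^{-2\Phi_r(\g)}\|k\|^2,\\
\|\xi_n(w')\hat k\|_\g^2&\le e^{2\g R}W_{X'}(y(0))\|k\|^2\le Ce^{2\g R}q_R\|k\|^2 .
\end{align*}

It remains to gain a factor $|s|^2$ in the first bound when $|s|\le1$. The term $p=0$ is $e^{-2X'}|\hat k(s)|^2\le Ce^{-2X}|s|^2\|k\|^2$, by \eqref{leg1} with $p=1$, and $X\ge\Phi_r(\g)$. For $p\ge1$ use $|w'|^{-2p}\le(L'|s|/X')^2(L'|s|)^{-2p}$ together with
\[
\sum_{p\ge1}c_p(X')y^p\le yW_{X'}'(y)\le CX'(R/L')^2W_{X'}(y),\qquad y=y(t).
\]
These terms thus gain the factor $C|s|^2/X'$.
\end{proof}

The next lemma supplies the sharp constant.

\begin{lemma}\label{sharp}
Fix $L$ and let $\g_*=\Sigma R/(L(L-R))$. As $\Sigma\to\infty$,
\[
A(\g)^2\le(1+o(1))e^{-2\Phi_R(\g)}\qquad\text{uniformly for }0<\g\le\g_* .
\]
If $\g/\Sigma$ is sufficiently small, the term $o(1)$ is $O(\g/\Sigma+\Sigma^{-1/2})$.
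\end{lemma}

\begin{proof}
In this proof constants may depend on $L$. For fixed $\g$, regard $\Phi=\Phi_R(\g)$ as the function $\Phi(X,L)$ given by \eqref{Phi}. Let $t_0$ be the minimizer there and put $f=f_R(t_0)$. Then
\[
f=\pa_X\Phi,\qquad t_0=\g L^2f/X .
\]
The condition $\g\le\g_*$ means that $t_0\le R$. It implies that $\Sigma\le X\le C\Sigma$ and $f_R(0)\le f\le1$.

We shall perturb $w$ by $\zeta\in\C$ with $|\zeta|\le\sqrt\Sigma$. Put $X'=X+\Rt\zeta$ and $L'=L\sqrt{1-4/\Sigma}$. We have $X'^2\ge\g^2L^2+\Sigma^2/4$ and $(L\om+\operatorname{Im}\zeta)^2\ge L'^2\om^2-\Sigma^2/4$. Also $\pa_X^2\Phi=O(1/\Sigma)$ and $\pa_L\Phi=O(\Sigma)$ in the range considered. Therefore
\begin{equation}\label{pert}
|w+\zeta|\ge L'|s|,\qquad\Phi(X',L')\ge\Phi+f\Rt\zeta-C .
\end{equation}

\emph{Step 1: $\g/\Sigma$ is small.} Then $t_0\le R/2$. Put $y_0=(R^2-t_0^2)/L^2=1-f^2$ and $p_0=Xy_0/f$. The number $p_0$ is comparable with $\Sigma$, and $p_0t_0=\g(R^2-t_0^2)$. The function $g_p(t)=2\g t+p\log(R^2-t^2)$ satisfies $g_p'(t_0)=2\g(1-p/p_0)$ and $g_p''\le-2p/R^2$. Hence
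\[
\sup_{|t|<R}g_p(t)-g_p(t_0)\le\min\Big\{\frac{4\g R|p-p_0|}{p_0},\frac{\g^2R^2(p-p_0)^2}{p\,p_0^2}\Big\}\le C\frac\g\Sigma Q_p,
\]
where $Q_p=\min\{|p-p_0|,(p-p_0)^2/p_0\}$. In the last inequality the first entry of the minimum is used if $|p-p_0|\ge p_0/2$, and the second otherwise.

Consider the probability weights $\pi_p=c_p(X)y_0^p/W_X(y_0)$. Since $e^{2\g t_0}W_X(y_0)=e^{-2\Phi}/f$ and $|w|\ge L|s|$, it follows from \eqref{mac} and \eqref{leg2} that
\[
\|\xi_n(w)\hat k\|_\g^2\le f^{-1}e^{-2\Phi}\|k\|^2\sum_p\pi_pe^{C\g Q_p/\Sigma}.
\]
By \eqref{gen} and Taylor's formula,
\[
\sum_p\pi_pe^{\tau p}=\frac{W_X(y_0e^\tau)}{W_X(y_0)}\le Ce^{\tau p_0+Cp_0\tau^2}
\]
for $|\tau|$ below a fixed constant. Chernoff's inequality then gives $\sum_{Q_p\ge u}\pi_p\le Ce^{-u/C}$ for $u\ge0$. Consequently, for small $\g/\Sigma$,
\begin{equation}\label{step1}
\|\xi_n(w)\hat k\|_\g^2\le(1+C\g/\Sigma)f^{-1}e^{-2\Phi}\|k\|^2 .
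\end{equation}

The only properties of $w$ used here are $\Rt w=X$ and $|w|\ge L|s|$. So \eqref{step1} also applies with $w+\zeta$, $X'$ and $L'$. By \eqref{pert},
$\|e^{f\zeta}\xi_n(w+\zeta)\hat k\|_\g\le Ce^{-\Phi}\|k\|$ for $|\zeta|\le\sqrt\Sigma$.
Cauchy's formula for the derivative at $\zeta=0$ yields
\[
\|(\xi_n'(w)+f\xi_n(w))\hat k\|_\g\le C\Sigma^{-1/2}e^{-\Phi}\|k\| .
\]
By Lemma \ref{ric}, $|\lambda_j|\le(f+C/X)|\xi_n|^2+|\xi_n||\xi_n'+f\xi_n|$. Together with \eqref{step1}, this proves
\[
A(\g)^2\le\big(1+C\g/\Sigma+C\Sigma^{-1/2}\big)e^{-2\Phi}.
\]

\emph{Step 2: $\g\ge\epsilon\Sigma$ for a fixed $\epsilon>0$.} Constants may now depend on $\epsilon$. Put $z=sR$. By \eqref{enflux} it suffices to show that
\begin{equation}\label{point}
|\lambda_j|\le(1+o(1))e^{-2\Phi}\varphi_n(z)\qquad\text{uniformly in }j,\ \om\text{ and }\g .
\end{equation}
Substitute $u=L^2v$ in \eqref{mac} for $\xi_n(w)$, and $u=R^2v$ in \eqref{flux}. As $|w|\ge L|s|$, comparison of the integrands gives
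\begin{equation}\label{ratio}
\frac{|\xi_n(w)|^2}{\varphi_n(z)}\le\sup_{v>0}\frac{Lv}\g\exp\Big(-(L^2-R^2)v-\frac{X^2/L^2-\g^2}v\Big)\le Ce^{-2\Phi}.
\end{equation}
For the last inequality, put $v=\Phi e^\tau/(L^2-R^2)$. The exponent becomes $-2\Phi\cosh\tau$, and $\tau-2\Phi\cosh\tau\le-2\Phi+1/(4\Phi)$.

Let $b_0=e^{-\Phi}\varphi_n(z)^{1/2}$. As in Step 1, we apply \eqref{ratio} to $w+\zeta$ and use \eqref{pert} and Cauchy's formula. This gives
\[
|\xi_n(w)|\le Cb_0,\qquad|\xi_n'(w)+f\xi_n(w)|\le C\Sigma^{-1/2}b_0 .
\]

Suppose that \eqref{point} fails. Then $|\lambda_j|\ge(1+\delta)b_0^2$ for some $\delta>0$ along a sequence with $\Sigma\to\infty$. Lemma \ref{ric} gives $|\lambda_j|\le Cb_0|\xi_n(w)|$, so $|\xi_n(w)|\ge b_0/C$. Hence $Z(w)=f+o(1)$, and $V(w)=f^2+o(1)$ by the same lemma. Since $t_0$ is bounded away from zero, along a subsequence $R^2-t_0^2\to b^2$ with $0\le b<R$. Then $\nu^2/w^2\to-b^2/L^2$. We claim that
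\[
\nu^2/z^2\to-b^2/R^2 .
\]
If $b=0$, this follows from $|w|\le C|z|$. If $b>0$, then $X/|w|\to0$, so $z/w=(R/L)(1-\Sigma/w)\to R/L$, and the claim follows again.

Thus \eqref{LG} applies at both $z$ and $w$. Since $\Rt z\to\infty$ and $\Rt Z>0$, Lemma \ref{ric} shows that $Z(z)\to\sqrt{1-b^2/R^2}$. As $\varphi_n=|\xi_n|^2\Rt Z$, we obtain
\begin{equation}\label{two}
\varphi_n(z)=(1+o(1))e^{-2\Rt S_\nu(z)},\qquad|\lambda_j|\le(1+o(1))e^{-2\Rt S_\nu(w)} .
\end{equation}
Now fix one member of the sequence with $|z|>\nu$. Apply \eqref{ratio} with $(n',\tau s,\tau\Sigma)$ in place of $(n,s,\Sigma)$, where $\tau=\nu_{n'}/\nu_n$. The quantities $z$, $w$, $\Phi$ and $S$ are multiplied by $\tau$, while $V$ is unchanged and $Z$ stays bounded. Take logarithms, use \eqref{LG}, divide by $\tau$ and let $n'\to\infty$. The result is $\Rt S_\nu(w)-\Rt S_\nu(z)\ge\Phi$. By \eqref{two}, $|\lambda_j|\le(1+o(1))b_0^2$, which is a contradiction. This proves \eqref{point}.

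Since $\epsilon$ is arbitrary, the two steps prove the lemma.
\end{proof}

We now return to the time domain and include the obstacle.

\begin{lemma}\label{glue}
Let $\Sigma\ge\Sigma_0$ and $\g>0$. With a sufficiently large constant $C_1$, put $\vartheta=C_1(1+1/\g)e^{-2\Phi_{R_1}(\g)}$. If $\vartheta\le1/2$, then
\[
\cE(T)\le e^{\g T}\,\frac{\big(A(\g)+\vartheta^{1/2}\big)^2}{1-\vartheta}.
\]
Under \eqref{N} the same holds with $\vartheta=C_1e^{-2\Phi_{R_1}(\g)}$.
\end{lemma}

\begin{proof}
Let $\cA_1G=((2|\lambda_j|)^{1/2}(G,\Psi_j))_j$. We have $\overline{(G,\Psi_j)}=a_j(s;G^\sharp)$, where $G^\sharp$ has the components $(\bar G^1,-\bar G^2,-\bar G^3)$ in each mode. So $\cA_1$ obeys the same bounds as $\cA$. Moreover $\cK=\cA_1^*D\cA$ with a diagonal unitary operator $D$.

By Lemma \ref{rough}, $\cK(s)$ is uniformly bounded for $\Rt s>0$ and tends to zero as $\Rt s\to\infty$. It is holomorphic, since its blocks are. We also have $\|\cN\|\le C(1+\|1_{\Om_R}\cR1_{\Om_R}\|)$. Lemma \ref{rough} with $r=R_1$, combined with \eqref{res} or \eqref{N}, shows that $\|\cA\cN\cA_1^*\|\le\vartheta$ for all $\Rt s\ge\g$.

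For large $\Rt s$, Lemma \ref{repr} gives
\[
\check\cD(s)=\sum_{l\ge0}\cP\cK(\cN\cK)^l\cQ=\sum_{l\ge0}\cP\cA_1^*D\,(\cA\cN\cA_1^*D)^l\cA\cQ .
\]
The series converges uniformly for $\Rt s\ge\g$, and so extends $\check\cD$ as required in Lemma \ref{inv}. For $F$ and $G$ of unit norm, that lemma yields
\[
|(\cD(t)F,G)|\le e^{\g t}(1-\vartheta)^{-1}\|\cA\cQ F\|_\g\|\cA_1\cP^*G\|_\g .
\]
By Lemma \ref{rough}, and by \eqref{res} or Lemma \ref{nontrap}(b),
\[
\|\cA\cQ F\|_\g\le A(\g)+Ce^{-\Phi_{R_1}(\g)}\|\varpi1_{\Om_R}\cR F\|_\g\le A(\g)+\vartheta^{1/2}.
\]
The other factor is estimated in the same way, since $\cP^*G=(1-\chi)G-\cC^*\cR^*G$.
\end{proof}

Define
\begin{equation}\label{qT}
\begin{gathered}
T_0=2(L-R),\qquad T_1=2\sqrt{L^2-R^2},\\
q(T)=\exp\Big(-\Sigma\,\frac{L^2-R^2+\ell^2}{L\ell}\Big),\qquad\ell=\tfrac12\min\{T,T_1\}.
\end{gathered}
\end{equation}
On $[T_0,T_1]$ the function $q$ increases from $e^{-2\Sigma}$ to $q_R$, and it is constant afterwards. The lower bound comes from a wave packet that leaves $B_R$, is reflected once, and returns.

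\begin{lemma}\label{lower}
For all $\Sigma\ge0$, $L>R$ and $T>T_0$ we have $\cE(T)\ge q(T)$. If only sources $(-\bm J,\bm0)$ with $\bm J\in C_c^\infty(\Om_R\times(0,T))^3$ are admitted, the supremum is at least $q(T)/\sqrt2$.
\end{lemma}

\begin{proof}
By Lemma \ref{exact} we may assume that $\kappa=1$, $\rho=L$ and $\sigma\in C_c^\infty(R,L)$. Fix $b\in(0,R)$. For $r>b$ put
\[
\tau(r)=\sqrt{r^2-b^2},\qquad c(r)=\tau(r)/r,\qquad\theta(r)=\int_L^rc(r')\,dr' ,
\]
so that $\tau'=1/c$. We work in a TE mode and let $\om=\nu_n/b\to\infty$. Apart from the term $\Lambda_2U^a$, the operator in \eqref{pml} is $\mathsf L-(\om b/r)\mathsf B$, where
\[
\mathsf L=\pa_t-\mathsf A\pa_r+\diag(\sigma,\sigma,2\bar\sigma-\sigma),
\]
$\mathsf A(u,h,g)=(h,u,0)$ and $\mathsf B(u,h,g)=(-g,0,u)$. Conjugation by $e^{i\om(t\mp\theta)}$ turns this operator into $i\om\mathsf P_\pm+\mathsf L$, with $\mathsf P_\pm=I\pm c\mathsf A+i(b/r)\mathsf B$. The matrix $\mathsf P_\pm$ is Hermitian with eigenvalues $0,1,2$. Its kernel is spanned by the unit vector $e_\pm=(1,\mp c,-ib/r)/\sqrt2$. For a scalar function $a$,
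\begin{equation}\label{transp}
e_\pm^*\mathsf L(ae_\pm)=\pa_ta\pm c\,\pa_ra\pm\tfrac12c'a+c\,(r\bar\sigma c)'a .
\end{equation}

Choose $\delta>0$ so small that $\tau(R)-4\delta>\tau(\max\{b,R_1\})$, and put $\tau_0=\tau(R)-3\delta$. Take $\eta\in C_c^\infty(-\delta,\delta)$ with $\|\eta\|=1$. The expression \eqref{transp} vanishes for
\begin{align*}
a_+&=c^{-1/2}e^{-r\bar\sigma c}\,\eta(\tau-\tau_0-t),\\
a_-&=c^{-1/2}e^{r\bar\sigma c-2\Sigma c(L)}\,\eta(2\tau(L)-\tau-\tau_0-t),
\end{align*}
and $a_+=a_-$ at $r=L$. Consider $r\le L$ and $0\le t\le t_*:=2(\tau(L)-\tau_0)$. Both amplitudes are supported in $\tau\ge\tau(R)-4\delta$, away from the obstacle and from $r=b$. For $t\le\delta$ we have $a_-=0$, while $a_+$ is supported in $r<R$ and has norm one. At $t=t_*$ we have $a_+=0$, while $a_-$ is supported in $r<R$ and has norm $e^{-2\Sigma c(L)}$.

Let $\chi_0(t)$ increase from $0$ to $1$, with $\chi_0'\in C_c^\infty(0,\delta)$. Let $e_0=e_+$ or, for an electric current, $e_0=(1,0,0)$. Then $c_0=e_+^*e_0$ equals $1$ or $1/\sqrt2$, respectively. The source $F=\chi_0'a_+e^{i\om(t-\theta)}e_0$ has norm one in $L^1(0,t_*;L^2)$. Put
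\[
U^{\rm app}=\sum_\pm\pm e^{i\om(t\mp\theta)}\big(c_0\chi_0a_\pm e_\pm+\om^{-1}v_\pm\big),
\]
where
\[
i\mathsf P_+v_+=\chi_0'a_+e_0-\mathsf L(c_0\chi_0a_+e_+),\qquad i\mathsf P_-v_-=-\mathsf L(c_0\chi_0a_-e_-).
\]
By \eqref{transp} the right sides are orthogonal to $e_+$ and $e_-$. So there are unique solutions with vanishing first component. They are smooth, independent of $\om$, and supported in the support of $\chi_0a_\pm$.

The field $U^{\rm app}$ satisfies the initial and boundary conditions exactly. Its auxiliary field $\int_0^te^{-\sigma(t-t')}U^{\rm app}(t')\,dt'$ is $O(1/\om)$, by an integration by parts. Hence the residual in \eqref{pml} is $O(1/\om)$, and \eqref{wp} gives $U^p=U^{\rm app}+O(1/\om)$ in $L^2$. The same construction on $r<\infty$, with $\sigma=0$ and without the reflected wave, approximates the solution $U$ of \eqref{max} for the same source. It shows that $\|U(t_*)\|_{L^2(\Om_R)}=O(1/\om)$. The error at time $t_*$ therefore tends to $c_0e^{-2\Sigma c(L)}$.

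Since $\delta$ may be arbitrarily small, this lower bound holds whenever $T>2\ell_b$, where $\ell_b=\tau(L)-\tau(R)$. As $b$ runs through $(0,R)$, $\ell_b$ increases from $T_0/2$ to $T_1/2$. From $\tau(L)+\tau(R)=(L^2-R^2)/\ell_b$ we get $2c(L)=(L^2-R^2+\ell_b^2)/(L\ell_b)$. Letting $\ell_b\uparrow\ell$ completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Om$ be a Lipschitz obstacle with $\overline\Om\subset B_{R_1}$, $R_1<R$. Let $\cE(T)$ be the worst-case error of the PML problem \eqref{pml}, and let $T_0$, $T_1$ and $q(T)$ be given by \eqref{qT}.
\begin{enumerate}
\item[\rm(i)] For every layer, $\cE(T)=0$ if $T\le T_0$, and $\cE(T)\ge q(T)$ if $T>T_0$.
\item[\rm(ii)] For all $L\ge L_0$, $\Sigma\ge\Sigma_0$ and $T>0$,
\[
\cE(T)\le C\,(q_R+Tq_{R_1})\,e^{CTq_{R_1}},\qquad q_r=e^{-2\Sigma\sqrt{1-r^2/L^2}}.
\]
\item[\rm(iii)] Fix $L>R$ and $0<c<2\big(\sqrt{1-R_1^2/L^2}-\sqrt{1-R^2/L^2}\big)$. Then
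\begin{equation}\label{asym}
\cE(T)=(1+o(1))\,q(T)\qquad\text{as }\Sigma\to\infty,
\end{equation}
uniformly for $T_0<T\le e^{c\Sigma}$. For $T\ge T_1$ the term $o(1)$ is $O(\Sigma^{-1/2})$.
\item[\rm(iv)] Suppose that \eqref{N} holds, as it does for smooth obstacles with connected nontrapping exterior. Then the bound in {\rm(ii)} improves to $\cE(T)\le Cq_R$, and {\rm(iii)} holds uniformly for all $T>T_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is contained in Lemmas \ref{exact} and \ref{lower}. In the other parts we may assume that $T>T_0$, so that $1/T\le C$.

For (ii), take $\g=\max\{1/T,4C_1q_{R_1}\}$ in Lemma \ref{glue}. Then $\g\le C$ and $\vartheta\le CTq_{R_1}$. Also $\vartheta\le C_1q_{R_1}+1/4\le1/2$ if $\Sigma_0$ is large. Since $A(\g)^2\le Cq_R$ by Lemma \ref{rough}, the bound follows. Under \eqref{N}, the choice $\g=1/T$ gives $\cE(T)\le C(q_R+q_{R_1})\le Cq_R$.

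For (iii), let
\[
\g_T=\Sigma\,\frac{L^2-R^2-\ell^2}{2L\ell^2}\in[0,\g_*].
\]
Then $\Phi_R(\g_T)=\Sigma(L^2-R^2)/(L\ell)$. Either $T=2\ell$ or $\g_T=0$, and so $e^{\g_TT-2\Phi_R(\g_T)}=q(T)$. Take $\g=\max\{\g_T,1/(\Sigma T)\}$, which lies in $(0,\g_*]$ for large $\Sigma$. As $\Phi_R$ is increasing,
\[
e^{\g T-2\Phi_R(\g)}\le e^{1/\Sigma}q(T).
\]
By \eqref{Phi}, $\Phi_{R_1}-\Phi_R$ also increases with $\g$. Hence
\[
\vartheta\,e^{2\Phi_R(\g)}\le C_1(1+\Sigma T)\,q_{R_1}/q_R ,
\]
which is exponentially small in $\Sigma$ for $T\le e^{c\Sigma}$. Under \eqref{N} the factor $1+\Sigma T$ is absent, and no restriction on $T$ is needed. Lemmas \ref{sharp} and \ref{glue} now give $\cE(T)\le(1+o(1))q(T)$. For $T\ge T_1$ we have $\g=1/(\Sigma T)$, and the second assertion of Lemma \ref{sharp} gives the rate. Together with (i), this proves (iii) and (iv).
\end{proof}

For the real stretching of \cite{WYZ} the theorem takes the following form, in physical units.

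\begin{corollary}\label{real}
Let $d=\rho-R$, $\sigma=0$ and $\kappa=1+T\sigma_0((r-R)/d)^m$ in the layer. The PML solution equals the scattering solution in $\Om_R\times[0,T]$ for every current $\bm J$ if and only if
\[
T\le2\sqrt{\varepsilon\mu}\,d\Big(1+\frac{\sigma_0T}{m+1}\Big).
\]
This holds for all $T$ once $\sigma_0d\sqrt{\varepsilon\mu}\ge(m+1)/2$. When it fails, the normalized worst-case error $\cE$ lies between $1$ and $2$.
\end{corollary}

\begin{proof}
Here $\Sigma=0$ and $L-R=d+T\sigma_0d/(m+1)$, and the normalized final time is $T/\sqrt{\varepsilon\mu}$. Apply Theorem \ref{main}(i) and Lemma \ref{lower}. The upper bound $2$ follows from the energy identities for \eqref{max} and \eqref{pml}, since $\Lambda_1=\Lambda_2=0$.
\end{proof}

\begin{remark}
Under the assumption $d\ge1$ of \cite{WYZ}, Corollary \ref{real} implies \eqref{old}. Indeed, a nonzero error requires both $T>2\sqrt{\varepsilon\mu}$ and $\sigma_0d\sqrt{\varepsilon\mu}<(m+1)/2$. The two profiles play different roles: $\kappa$ delays the echo, and $\sigma$ damps it. The factor $q(T)$ equals $e^{-2\Sigma\cos\theta}$, where $\theta$ is the largest angle of incidence on $|x|=L$ among the rays that can leave $B_R$ and return by the time $T$.
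\end{remark}

\section{Conclusions}\label{s6}

We have found the worst-case energy error of the spherical time-domain PML for Maxwell's equations, with its exact exponent and its exact leading constant. The result covers real and absorbing stretchings with arbitrary bounded profiles and requires no smoothness of the source. For a smooth nontrapping obstacle, one fixed layer has an error of exact order $\exp(-2\Sigma\sqrt{1-R^2/L^2})$ on the whole time axis, uniformly in its thickness.

Two questions are not settled here. For obstacles that violate \eqref{N}, the formula \eqref{asym} is proved only up to exponentially long times. The constant one is obtained for fixed $L$; when $L$ grows with $\Sigma$, we have only the lower bound in (i) and the uniform upper bounds in (ii) and (iv) of Theorem \ref{main}.

\end{document}
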